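\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\begin{document}

\noindent{\LARGE\bf On the Cauchy problem for (2+1)-dimensional hydrodynamic type systems possessing pseudopotential with movable singularities}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm\noindent{\bf Abstract}

The Cauchy problem is solved for a family of integrable hydrodynamic type systems in three independent variables with any number $N\ge2$ of components. The solution is expressed through a mixed second derivative of the minimum of an explicit convex functional, in which the initial data enter linearly. This analogue of the Hopf--Lax formula holds for smooth data of any size during the whole life of the classical solution. It implies a Huygens principle for these genuinely nonlinear systems: already for $N=3$ a localized disturbance leaves a lacuna inside the convex hull of its wave front.

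\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

Many integrable systems ${\bf u}_t=A({\bf u})\,{\bf u}_x+B({\bf u})\,{\bf u}_y$ arise as compatibility conditions for a pair of Hamilton--Jacobi equations
$$\Psi_x=g(\Psi_y,{\bf u}),\qquad \Psi_t=f(\Psi_y,{\bf u}),$$
called a pseudopotential \cite{kr,zakh,fk}. For a constant diagonal matrix $A$, Odesskii and Sokolov \cite{os} classified the pseudopotentials with movable singularities. Their basic example is
\begin{equation}\label{sys}
u_{it}=\lambda_i u_{ix}+\sum_{j\ne i}c_j(\lambda_j-\lambda_i)\,\partial_y\log|u_i-u_j|,\qquad i=1,\dots,N,
\end{equation}
\begin{equation}\label{gf}
g=\sum_i c_i\log(\xi-u_i),\qquad f=\sum_i c_i\lambda_i\log(\xi-u_i),\qquad \xi=\Psi_y .
\end{equation}

One hopes that a pseudopotential can be used to solve the Cauchy problem, but little has been proved. Hydrodynamic reductions \cite{fk} give solutions depending only on functions of one variable. The inverse scattering transform of Manakov and Santini \cite{ms} is formal. It was made rigorous in \cite{gsw,wu} for the Pavlov equation, which is linearly degenerate. LeBrun and Mason \cite{lm} described global Einstein--Weyl spaces by holomorphic discs; there the characteristic cone is a quadric. Brenier \cite{br} recovered smooth solutions of conservation laws from a convex problem in space-time, in general only on short time intervals.

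In this paper we solve the Cauchy problem for (\ref{sys}) with arbitrary $N$ and without any smallness assumption. We take $c_i>0$, so that (\ref{sys}) is symmetric hyperbolic with symmetrizer ${\rm diag}(c_i)$, and we assume that
\begin{equation}\label{ord}
\lambda_1<\dots<\lambda_N,\qquad u_1>\dots>u_N .
\end{equation}
For $N=2$ this is no restriction. Other orders are discussed in Remark 4. A solution on $\R^2\times[0,T]$ is called {\it regular} if it is bounded together with all its derivatives and $\inf(u_i-u_{i+1})>0$. Its initial data are denoted by ${\bf u}^0(x,y)$.

Given numbers $x_1<\dots<x_N$ and $a$, put $C=\sum c_i$, $\bar x=\sum c_ix_i/C$,
$$h_k(x)=\pi\sum_{i\le k}c_i(x-x_i),\qquad h_-=\max(h_0,h_N),\qquad h_+=\max_{0\le k\le N}h_k .$$
Let $\theta_i^+=\pi$ for $x>x_i$ and $\theta_i^+=0$ for $x<x_i$. A function $H\in W^{1,1}_{\rm loc}(\R^2)$ and a measurable map $\theta:\R^2\to[0,\pi]^N$ form an {\it admissible pair} if
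$$H_y\ge0,\qquad H_x=\sum c_i\theta_i,$$
$H=h_-(x)$ for $y<a$, and $H=h_+(x)$, $\theta=\theta^+$ for all large $y$. Define
\begin{equation}\label{J}
J=\iint_{y>a}\ \sum_i c_i\Big(H_y\log\frac{H_y}{e\sin\theta_i}+u_i^0(x,y)\,(\theta_i^+-\theta_i)\Big)\,dx\,dy .
\end{equation}
The first term is $0$ if $H_y=0$, and is $+\infty$ if $H_y>0=\sin\theta_i$. The integrand vanishes outside the strip $\Pi=\{x_1<x<x_N\}$. The functional $J$ is convex. Let $V(x_1,\dots,x_N,a)$ be its infimum over admissible pairs.

\medskip
{\bf Theorem 1.} {\it Let ${\bf u}$ be a regular solution of {\rm(\ref{sys}), (\ref{ord})} on $[0,T]$. Let $0<t\le T$ and $x_j=x+\lambda_jt$. Then the infimum $V(x_1,\dots,x_N,y)$ is attained and the minimizing function $H$ is unique. The derivative $\partial V/\partial y$ is smooth near this point, and}
\begin{equation}\label{main}
u_i(x,y,t)=u_i^0(x_i,y)-\frac1{\pi c_i}\,\frac{\partial^2V}{\partial x_i\,\partial y}(x_1,\dots,x_N,y).
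\end{equation}

The support of $H_y$ is a compact set, which we call the {\it liquid region} of the point $(x,y,t)$. It plays the part of the domain of dependence, and it need not be convex.

\medskip
{\bf Theorem 2.} {\it Let ${\bf u}$ and $\tilde{\bf u}$ be regular solutions of {\rm(\ref{sys}), (\ref{ord})} on $[0,T]$ whose initial data agree outside a compact set $K$. Let $G$ be the set of $(x,y)$ such that the liquid region of $(x,y,T)$ for ${\bf u}$ does not meet $K$. Then ${\bf u}=\tilde{\bf u}$ at time $T$ in the unbounded component of $G$.}
\medskip

Formula (\ref{main}) is in the spirit of the Hopf--Lax formula and of the Lax--Levermore problem \cite{ll}, which concern one space variable. It was suggested by Speyer's dimer formula for the octahedron recurrence \cite{sp} and by the variational principle for dimers \cite{ckp}. The first term in (\ref{J}) is, up to sign and normalization, the entropy of the bead model \cite{sun}. The link between limit shapes and complex first order equations is due to Kenyon and Okounkov \cite{ko}; see also \cite{bb}. Borodin and Toninelli \cite{bt} studied Hamilton--Jacobi flows preserving limit shapes. These results are not used below, and no lattice model is involved. Our proof applies the classical method of Weierstrass and Hilbert to a field of extremals produced by the pseudopotential.

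Section 1 contains examples. In Sections 2 and 3 we attach a disc to each point of space-time and show that it projects to the initial plane without overlaps. In Section 4 we prove that this disc minimizes $J$. The theorems are deduced in Section 5.

\section{Examples.}

{\bf Example 1.} Let $N=2$, $v=u_1-u_2$, and define $D_1,D_2$ by $\partial_x=D_1+D_2$, $\partial_t=\lambda_1D_1+\lambda_2D_2$. Then (\ref{sys}) gives an equation of dispersionless Toda type,
$$D_1D_2\,v=(c_2D_1-c_1D_2)\,\partial_y\log v .$$
For solutions independent of $x$ we get $v_t=C(\lambda_2-\lambda_1)v_y/v$. Thus the system is genuinely nonlinear and its waves can break.

{\bf Example 2.} Let ${\bf u}$ be constant. The construction of Sections 2 and 3 shows that the liquid region is the closure of the set of $(x,y)$ for which
$$y-a+\sum_i\frac{c_i(x-x_i)}{\zeta-u_i}=0$$
has a root with $\im\zeta>0$. On this set
$$H=\im\Big(\zeta(y-a)+\sum c_i(x-x_i)\log(\zeta-u_i)\Big).$$

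{\bf Example 3.} In Example 2 take $N=3$, $c_i=1$, $\lambda=(-1,0,1)$ and ${\bf u}=(1,0,-1)$. The liquid region of the point $(0,0,T)$ is bounded by the curve
$$x=-\frac{4T\zeta^3}{3\zeta^4+1},\qquad y=\frac{T(6\zeta^2+2)}{3\zeta^4+1},\qquad\zeta\in\R\cup\infty .$$
It has an inward cusp at $(0,2T)$ and the double tangent $y=3T$. Perturb the data in a disc about the origin whose radius is small compared with $T$, and suppose that the solution is regular on $[0,T]$. By Theorem 2 it is exactly constant near the point $(0,-5T/2,T)$, which lies inside the convex hull of the wave front. This is a nonlinear counterpart of the Petrovsky lacunas \cite{abg}.

\section{Pseudopotentials and characteristics.}

Fix a regular solution. The change $x\to x+t\sum c_i\lambda_i/C$ does not affect the numbers $x_j$, so in Sections 2--4 we assume that $\sum c_i\lambda_i=0$. Then
\begin{equation}\label{mu}
\mu:=\sum c_i\lambda_iu_i=\frac1C\sum_{i<j}c_ic_j(\lambda_i-\lambda_j)(u_i-u_j)<0 .
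\end{equation}

We regard $g$ and $f$ as functions of independent variables $x,y,t,\xi$. Here $\xi$ lies in the upper half-plane $\HH$ and $0<\arg(\xi-u_i)<\pi$. Comparing residues at $\xi=u_i$, we see that (\ref{sys}) is equivalent to $g_t-f_x=f_\xi g_y-g_\xi f_y$. Therefore the form $\Lambda=g\,dx+\xi\,dy+f\,dt$ satisfies
$$d\Lambda=\alpha\wedge\beta,\qquad\alpha=d\xi-g_ydx-f_ydt,\qquad\beta=dy+g_\xi dx+f_\xi dt .$$
Put $w_i=c_i|\xi-u_i|^{-2}$ and $m_{ij}=w_iw_j/\sum w_l$ for $i\ne j$. Consider the real vector field $Z=\partial_t+p\,\partial_x+q\,\partial_y+r\,\partial_\xi+\bar r\,\partial_{\bar\xi}$, where
$$p=-\frac{\sum w_i\lambda_i}{\sum w_i},\qquad q=\sum_{i<j}m_{ij}(\lambda_i-\lambda_j)(u_i-u_j),$$
$$r=-\sum_{i\ne j}m_{ij}(\lambda_i-\lambda_j)(\bar\xi-u_i)\,u_{iy}.$$

{\bf Proposition 1.} {\it We have $\alpha(Z)=\beta(Z)=0$. The field $Z$ extends smoothly to $\R^2\times[0,T]\times\mathbb{CP}^1$. It is invariant under $\xi\to\bar\xi$ and tangent to the submanifolds $\xi=u_i$ and $\xi=\infty$. The functions $p,q$ are bounded and $q\le0$. For $z=1/\xi\to0$,}
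\begin{equation}\label{inf}
p=-\frac{2\mu}C\re z+O(|z|^2),\qquad q=\mu|z|^2+O(|z|^3),\qquad Zz=O(|z|^3).
\end{equation}

{\bf Proof.} The first statement follows from the identities
$$\frac{c_i}{\xi-u_i}=w_i(\bar\xi-u_i),\qquad w_i(\lambda_i+p)=\sum_{j\ne i} m_{ij}(\lambda_i-\lambda_j).$$
After multiplication of numerators and denominators by $\prod|\xi-u_l|^2$, the functions $p$ and $m_{ij}$ have positive denominators. Hence they are smooth, and they are bounded for a regular solution. Near infinity we use $w_i=c_i|z|^2|1-u_iz|^{-2}$, which gives smoothness in $z$ and (\ref{inf}). At $\xi=u_i$ we have
$$p=-\lambda_i,\qquad q=\sum_{j\ne i}\frac{c_j(\lambda_i-\lambda_j)}{u_i-u_j},\qquad r=\sum_{j\ne i}\frac{c_j(\lambda_i-\lambda_j)u_{jy}}{u_i-u_j},$$
so the tangency condition $Zu_i=r$ is equation (\ref{sys}). $\blacksquare$
\medskip

Fix $x_0$ and put $x_i=x_0+\lambda_iT$, so that $\bar x=x_0$. For $a\in\R$ and $\zeta=\zeta_1+i\zeta_2\in\mathbb{CP}^1$, follow the trajectory of $Z$ from $(x_0,a,T,\zeta)$ down to $t=0$. From now on $x,y,\xi$ denote the coordinates of its end, regarded as smooth functions of $(a,\zeta)$. The functions $x,y$ are even in $\zeta_2$, and $0\le y-a\le{\rm const}$. The flow preserves $\HH$. By (\ref{inf}), as $\zeta\to\infty$,
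\begin{equation}\label{exp}
\begin{gathered}
x=x_0+\frac{2M}C\re\frac1\zeta+O(|\zeta|^{-2}),\qquad y=a-\frac M{|\zeta|^2}+O(|\zeta|^{-3}),\\
\xi=\zeta+O(|\zeta|^{-1}),\qquad\mbox{where}\quad M(a)=\int_0^T\mu(x_0,a,t)\,dt<0 .
\end{gathered}
\end{equation}
The first two expansions can be differentiated, since $x,y$ are smooth in $a$ and in the real and imaginary parts of $1/\zeta$. For $\zeta\in\HH$ put
$$\Psi=-\int_0^T\Lambda(Z)\,dt,\qquad h=\im\Psi ,$$
the integral being taken along the trajectory.

Let $\overline\HH=\HH\cup\R\cup\infty$. For fixed $a$ we call the map $\zeta\mapsto(x,y,h)$ {\it the disc $a$}. The points $v_k=u_k(x_0,a,T)$ divide the real axis into intervals $I_k=(v_{k+1},v_k)$, $0\le k\le N$, where $v_0=+\infty$ and $v_{N+1}=-\infty$. A prime denotes the derivative along the real $\zeta$-axis. On $I_k$ we put $\kappa=-g_\xi$. Since $g_{\xi\xi}<0$ there, $\kappa$ increases with $\xi$ when $x,y$ are fixed.

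\medskip
{\bf Proposition 2.} {\it {\rm(a)} On $\R\times\HH$ we have
\begin{equation}\label{can}
g\,dx+\xi\,dy=d\Psi+\zeta\,da,\qquad\alpha\wedge\beta=d\zeta\wedge da .
\end{equation}

{\rm(b)} On each disc $dx\wedge dy=j\,d\zeta_1\wedge d\zeta_2$ with $j\ge0$, and $dx\wedge dh=\im\xi\;dx\wedge dy$. At the points of $\HH$ where $j=0$, the restrictions of $dx,dy,dh$ to the disc vanish.

{\rm(c)} The function $h$ is locally Lipschitz on $\R\times\overline\HH$, and $h=h_k(x)$ on $I_k$. At $\zeta=v_k$ we have $x=x_k$. At $\zeta=\infty$ we have $(x,y,h)=(x_0,a,0)$.

{\rm(d)} On $I_k$ we have $y'=\kappa x'$, and $\xi'>0$ wherever $x'=0$. At $\zeta=v_k$ we have $(\xi-u_k)'>0$.}

\medskip
{\bf Proof.} (a) The Lie derivative of $\Lambda$ along $Z$ is $d(\Lambda(Z))$, and $\Lambda=\zeta\,da$ at $t=T$. This gives the first formula. The second is its differential.

(b) By (\ref{can}), $\beta\wedge d\zeta\wedge da=0$. Hence $\beta=b\,d\zeta$ on a disc, for some function $b$. Since $\im g_\xi=-\im\xi\sum w_i<0$, computing $\beta\wedge\bar\beta$ gives $j=|b|^2/|\im g_\xi|$. If $b=0$, then $dx=dy=0$. It remains to use $dh=\im g\,dx+\im\xi\,dy$.

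(c) By (\ref{can}),
$$dh=\im g\,dx+\im\xi\,d(y-a)+\im(\xi-\zeta)\,da .$$
By (\ref{exp}) this form is bounded, also near $\zeta=\infty$ in the coordinate $1/\zeta$. On a trajectory issuing from $I_k$ we have $u_{k+1}<\xi<u_k$, so $\im\Lambda(Z)=\pi\sum_{i\le k}c_i(\lambda_i+dx/dt)$. Integration gives $h=h_k(x)$. The remaining statements follow from $p=-\lambda_k$ at $\xi=u_k$ and from (\ref{exp}).

(d) In the relation $\beta(\partial_{\bar\zeta})=0$ let $\zeta$ tend to $I_k$. As $x,y$ are even in $\zeta_2$, we get $y'+g_\xi x'=0$. Then (\ref{can}) gives
$$(\xi'-g_yx')\,\beta(\partial_a)=1 .$$
The same holds if the trajectories are stopped at any time $t\in[0,T]$. The first factor is real and equals $1$ at $t=T$, so it is always positive. Finally, the flow preserves the hypersurface $\xi=u_k$ in the space of real $(x,y,\xi)$. Hence it preserves transversality to this hypersurface, and its two sides. $\blacksquare$

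\section{Basic geometric property of the discs.}

In this section $a$ is fixed. Let $\mathcal D=\{(x,h):h_-(x)<h<h_+(x)\}$.

\medskip
{\bf Proposition 3.} {\it The map $(x,h)$ sends $\overline\HH$ into $\overline{\mathcal D}$ with degree $1$. For almost every $s\in(x_1,x_N)$, the set $\{x=s\}\subset\overline\HH$ consists of finitely many arcs $\gamma_1,\dots,\gamma_m$ with ends on the real axis and with the following properties.

{\rm(i)} Both $y$ and $h$ increase along each arc. The intervals $h(\gamma_1),\dots,h(\gamma_m)$ follow one another without gaps from $h_-(s)$ to $h_+(s)$.

{\rm(ii)} The end of $\gamma_l$ and the beginning of $\gamma_{l+1}$ lie in the same interval $I_k$, where $0<k<N$.

{\rm(iii)} The value of $y$ at the end of $\gamma_l$ is less than its value at the beginning of $\gamma_{l+1}$.}

\medskip
{\bf Proof.} {\it Step 1.} By Proposition 2(c), $I_k$ is mapped into the line $h=h_k(x)$, and its ends go to the ends of the corresponding side of $\mathcal D$. So the boundary curve is homotopic, within these lines, to $\partial\mathcal D$ traversed once counterclockwise. Off the lines, the degree is therefore $1$ in $\mathcal D$ and $0$ outside. The Jacobian is nonnegative, so the points with $j>0$ are mapped into $\mathcal D$. By Proposition 2(b) the map is locally constant on the preimage of the complement of $\overline{\mathcal D}$. This preimage is then open and closed in $\HH$, and so it is empty.

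Let $s$ be a regular value of $x$ on $\mathbb{CP}^1$, and not the abscissa of a common point of two of the lines. By Sard's theorem almost every $s$ is of this kind. Since $x$ is even in $\zeta_2$, the level set is transversal to the real axis. We have $j>0$ on it, so $y$ and $h$ are strictly monotone along it and there are no closed components. When oriented by increasing $h$, an arc begins at a point where $x'>0$ and ends at a point where $x'<0$. Every point $(s,h)\in\mathcal D$ off the lines has exactly one preimage. This proves (i) and (ii).

Let $0<k<N$. It follows that on $\overline{I_k}$ the function $x$ takes almost every value at most twice, and almost every value from $(x_k,x_{k+1})$ only once. It goes from $x_{k+1}$ to $x_k$. Hence it consists of at most three monotone pieces:
\begin{equation}\label{three}
\begin{array}{c}
x\mbox{ is nondecreasing up to its maximum, then nonincreasing}\\
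\mbox{down to its minimum, and then nondecreasing.}
\end{array}
\end{equation}
All this remains true if the trajectories are stopped at any time $t<T$.

{\it Step 2.} We need the following fact.

\medskip
{\bf Lemma.} {\it Let $0<k<N$. If two points $\zeta_*<\zeta^*$ of $\overline{I_k}$ have the same image $(x,y)$, then $\xi(\zeta_*)<\xi(\zeta^*)$.}
\medskip

Call a time $t\in[0,T]$ bad if the statement fails when the trajectories are stopped at $t$. The time $T$ is not bad, because then $\xi=\zeta$. We show that the set of bad times is closed and open.

Take a convergent sequence of bad times and of corresponding pairs. Suppose that the two points merge in the limit. If the limit point is in $I_k$, then $x'=0$ and $\xi'\le0$ there. If it is an end $v_l$, then $(\xi-u_l)'\le0$. Both cases contradict Proposition 2(d). So the points stay distinct, and the limit time is bad.

Now let $\zeta_*<\zeta^*$ violate the statement at time $t$, and let $s$ be their common value of $x$. Let $E_*$ and $E^*$ be the components of $\{x=s\}\cap\overline{I_k}$ containing them. Each is a point or a segment. By Proposition 2(d), $y$ is constant and $\xi$ increases on each of them. Hence $E_*\ne E^*$. The flow is injective, so $\xi(E_*)$ and $\xi(E^*)$ are disjoint, and all values of $\xi$ on $E_*$ exceed those on $E^*$. In particular neither set contains an end of $I_k$, where $\xi$ has its least or greatest possible value.

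By (\ref{three}), $x$ is monotone near $E_*$ and near $E^*$, and $x-s$ changes sign across both. Thus the images of small neighbourhoods of these sets are two graphs over an interval around $s$. They pass through the same point, and the slopes $\kappa$ of the first are strictly greater than those of the second. So the graphs cross. The crossing, and the inequality between the values of $\xi$, persist for nearby $t$. The lemma is proved.

{\it Step 3.} Let the two points in (ii) lie in $I_k$. Then $s\notin[x_k,x_{k+1}]$. Suppose that $s>x_{k+1}$. For $x_{k+1}<\tau<\max_{I_k} x$, the set $\{x>\tau\}\cap I_k$ is an interval $(\zeta_*,\zeta^*)$. For $\tau=s$, the point $\zeta_*$ is the beginning of $\gamma_{l+1}$ and $\zeta^*$ is the end of $\gamma_l$. Integrating $y'=\kappa x'$ by parts, we find
$$\Delta(\tau):=y(\zeta_*)-y(\zeta^*)=\int_{\zeta_*}^{\zeta^*}(x-\tau)\,\kappa'\,d\zeta .$$
The function $\Delta$ is continuous, and its right derivative is $\kappa(\zeta_*)-\kappa(\zeta^*)$.

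Where $x$ attains its maximum we have $x'=y'=0$ and $\kappa'=-g_{\xi\xi}\xi'>0$. Hence $\Delta>0$ for $\tau$ close to $\max x$. If $\Delta$ had zeros, its right derivative at the largest one would be nonnegative. This would give $\xi(\zeta_*)\ge\xi(\zeta^*)$, contrary to the lemma. So $\Delta(s)>0$, which is (iii).

If $s<x_k$, we take $(\zeta_*,\zeta^*)=\{x<\tau\}\cap I_k$ and $\Delta=y(\zeta^*)-y(\zeta_*)=\int(\tau-x)\kappa'd\zeta$. The same argument applies at the smallest zero of $\Delta$. $\blacksquare$
\medskip

By Proposition 3, almost every vertical line in $\Pi$ is divided into the images of the arcs $\gamma_l$, the gaps between them, and two half-lines. Let $\Omega$ be the union of the images of the arcs. Let $\Omega_k$ be the union of those gaps and half-lines whose ends come from $I_k$. We add the half-planes $x<x_1$ and $x>x_N$ to $\Omega_0$ and $\Omega_N$ respectively. Lower ends of the gaps have $x'<0$ and upper ends have $x'>0$. Hence for any test function $\varphi(x,y)$
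\begin{equation}\label{facet}
\iint_{\Omega_k}\varphi_y\,dx\,dy=\int_{I_k}\varphi\,dx .
\end{equation}
On $\Omega$ put $\eta^*=\im\xi$ and $\theta_i^*=\arg(\xi-u_i^0)$. On $\Omega_k$ put $\eta^*=0$, $\theta_i^*=\pi$ for $i\le k$, and $\theta_i^*=0$ for $i>k$.

\medskip
{\bf Proposition 4.} {\it There is an admissible pair $(H^*,\theta^*)$ with $H^*_y=\eta^*$. The support of $\eta^*$ is the image of $\overline\HH$ under the map $(x,y)$.}

\medskip
{\bf Proof.} The integral of $\eta^*$ is the area of $\mathcal D$. By (\ref{facet}) and the Stokes formula,
$$\iint\Big(\varphi_y\sum c_i\theta_i^*-\varphi_x\eta^*\Big)dx\,dy=\int_\HH dh\wedge d\varphi+\sum_k\int_{I_k}\varphi\,dh_k=0 .$$
So $(\sum c_i\theta_i^*,\eta^*)$ is the gradient of some $H^*\in W^{1,1}_{\rm loc}$. It equals $\nabla h_-$ for $y<a$ and $\nabla h_+$ for large $y$. We normalize $H^*=0$ for $x<x_1$ and obtain an admissible pair.

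The support of $\eta^*$ is the closure of the image of $\{j>0\}$. On each component of the interior of $\{j=0\}$ the map $(x,y)$ is constant, and this constant is also taken on the boundary of the component. This gives the second statement. $\blacksquare$

\medskip
{\bf Remark 1.} Thus the unknown values $u_k(x_0,a,T)$ are the values of the complex parameter $\zeta$ at marked boundary points of the disc, lying over the lines $x=x_k$.

\section{Solution of the variational problem.}

Put
$$L(\eta,\theta)=\sum c_i\Big(\eta\log\frac\eta{e\sin\theta_i}-u_i^0\theta_i\Big).$$
The Hessian of $\eta\log(\eta/e\sin\theta)$ is positive definite, with determinant $1$. With the conventions made after (\ref{J}), this function is convex and lower semicontinuous on $[0,\infty)\times[0,\pi]$.

Let $\sigma$ be the value of $L$ at $\eta=\im\xi$, $\theta_i=\arg(\xi-u^0_i)$. At this point $L_\eta=\re g$ and $L_{\theta_i}=-c_i\re\xi$. Hence for all $\eta,\theta$
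\begin{equation}\label{W}
L(\eta,\theta)\ge\sigma+\re g\,(\eta-\im\xi)-\re\xi\,\Big(\sum c_i\theta_i-\im g\Big),
\end{equation}
and
\begin{equation}\label{ds}
d\sigma\equiv\re g\;d\im\xi-\re\xi\;d\im g\pmod{dx,\,dy}.
\end{equation}
On $I_k$ the function $\sigma$ equals $\sigma_k=-\pi\sum_{i\le k}c_iu_i^0(x,y)$. We write $\sigma_\pm=\sigma_k$ where $h_\pm=h_k$.

Now let $a$ vary, and orient $\R\times\HH$ by $da\wedge d\zeta_1\wedge d\zeta_2$. The Hilbert form of our family of discs is
$$\Theta=\sigma\,dx\wedge dy-\zeta_2\,\re\Lambda\wedge da,\qquad\Lambda=g\,dx+\xi\,dy .$$
By Proposition 2(b), $\Theta=0$ wherever $j=0$.

\medskip
{\bf Proposition 5.} {\it Let $\psi(x,y,h)$ be a Lipschitz function vanishing for large $y$. Then for any $a_1$
\begin{equation}\label{stokes}
\begin{split}
\int_{a>a_1}d\psi\wedge\Theta={}&-\int_{a=a_1}\psi\,\sigma\,dx\wedge dy+\sum_k\int_{S_k}\psi\,\sigma_k\,dx\wedge dy\\
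&+\pi\int_{a_1}^\infty\psi(x_0,a,0)\,M(a)\,da ,
\end{split}
\end{equation}
where $S_k=\{a>a_1,\ \zeta\in I_k\}$ is oriented by $d\zeta\wedge da$.}

\medskip
{\bf Proof.} By (\ref{ds}) and (\ref{can}),
$$d\sigma\wedge dx\wedge dy=-\im d\Lambda\wedge\re\Lambda=d\zeta_2\wedge\re\Lambda\wedge da,\qquad d\Lambda\wedge da=0 .$$
Hence $d\Theta=0$. The form $\Theta$ is locally bounded up to the real axis, and on $S_k$ it tends to $\sigma_k\,dx\wedge dy$. By (\ref{exp}) its coefficients in the coordinate $1/\zeta$ are $O(|\zeta|\log|\zeta|)$, so they are integrable near $\zeta=\infty$.

Apply the Stokes formula to the part $|\zeta|<R$. On the surface $\zeta=Re^{i\phi}$ we have
$$x_\phi=-\frac{2M\sin\phi}{CR}+O(R^{-2}),\qquad y_\phi=O(R^{-3}),\qquad y_a=1+O(R^{-2}),$$
and $\sigma-\zeta_2\re g=-CR\sin\phi+O(1)$. Therefore on this surface
$$\Theta=\big(2M\sin^2\phi+o(1)\big)\,d\phi\wedge da .$$
Letting $R\to\infty$, we obtain the last term in (\ref{stokes}). $\blacksquare$

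\medskip
{\bf Proposition 6.} {\it For every $a$ the pair $(H^*,\theta^*)$ minimizes $J$, and the minimizing function $H$ is unique. Moreover,}
\begin{equation}\label{Va}
\frac{\partial V}{\partial a}=\pi\sum_ic_i\int_{\bar x}^{x_i}u_i^0(x,a)\,dx-\pi M(a).
\end{equation}

{\bf Proof.} Denote the given value of $a$ by $a_0$, and let $(H,\theta)$ be admissible. Convolve it in $y$ with a smooth kernel supported in $(0,\varepsilon)$. The result is admissible, and the new $H$ is Lipschitz. The first part of $J$ does not increase, by Jensen's inequality, and the linear part converges as $\varepsilon\to0$. So for the lower bound we may assume that $H$ is Lipschitz.

Choose $Y$ so large that the discs with $a\le a_0$ lie in $y<Y$, and that $H=h_+$, $\theta=\theta^+$ for $y>Y$. Let $\rho(y)\ge0$ be smooth, equal to $1$ for $y\le Y$ and to $0$ for large $y$. Put $Q=-\int_{\R\times\HH}d\rho\wedge\Theta$. We claim that
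\begin{equation}\label{ineq}
\iint_\Pi\rho\,\big(L(H_y,\theta)-\sigma_-\big)\,dx\,dy\ \ge\ Q+\pi\int_{a_0}^\infty\rho(a)M(a)\,da ,
\end{equation}
with equality for $(H^*,\theta^*)$.

{\it The inequality.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Take $\psi=\rho(y)\,\chi(H-h)$. On the discs $h\ge h_-$, so $\psi=0$ for $y\le a_0$, and we may put $a_1=-\infty$ in (\ref{stokes}).

The maps $(x,y):S_k\to\R^2$ and $(x,y,h):\R\times\overline\HH\to\R^3$ are proper. Their degrees are found by deforming $y$ linearly into $a$. For $0<k<N$ the first map has degree $-1$ over $x_k<x<x_{k+1}$. For $k=0$ and $k=N$ it has degree $+1$ over $x_1<x<\bar x$ and $\bar x<x<x_N$ respectively. Elsewhere the degree is $0$. Since $\psi=0$ at $h=h_+$, we get
$$\sum_k\int_{S_k}\psi\,\sigma_k\,dx\wedge dy=\iint_\Pi\rho\,\chi(H-h_-)\,\sigma_-\,dx\,dy .$$
The second map has degree $-1$ over the set where $(x,h)\in\mathcal D$. By (\ref{can}) the form
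$$\nu=-dx\wedge dy\wedge dh=\zeta_2\,da\wedge dx\wedge dy$$
is nonnegative, and
$$(dH-dh)\wedge\Theta=\big[\sigma+\re g\,(H_y-\im\xi)-\re\xi\,(H_x-\im g)\big]\,\nu .$$
The chain rule is legitimate almost everywhere on $\{j>0\}$, and both sides vanish on $\{j=0\}$. By (\ref{W}) the bracket does not exceed $L(H_y,\theta)$. Changing variables and integrating over $h_-<h<h_+$, we find
$$\int\rho\,\frac{d\chi}{ds}(H-h)\,(dH-dh)\wedge\Theta\le\iint_\Pi\rho\,\chi(H-h_-)\,L(H_y,\theta)\,dx\,dy .$$
Further, $M<0$, and $\psi(x_0,a,0)$ vanishes for $a\le a_0$ and is at most $\rho(a)$. Thus (\ref{stokes}) gives
$$\iint_\Pi\rho\,\chi(H-h_-)\,(L-\sigma_-)\,dx\,dy\ge-\int\chi(h_+-h)\,d\rho\wedge\Theta+\pi\int_{a_0}^\infty\rho M\,da .$$
Let $\delta\to0$. The first term on the right tends to $Q$, because $h<h_+$ wherever $j>0$. Almost everywhere on $\{H=h_-\}$ we have $H_y=0$ and $H_x\in\{0,\pi C\}$, so $L=\sigma_-$ there. This proves (\ref{ineq}).

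{\it The equality.} Apply (\ref{stokes}) with $\psi=\rho$ and $a_1=a_0$. The left side is $-Q$. The first term on the right is $-\iint_\Omega L(\eta^*,\theta^*)$. Put $B_k=-\int_y^\infty\rho\,\sigma_k\,dy$. Since $x$ is constant on the lateral sides of $S_k$,
$$\int_{S_k}\rho\,\sigma_k\,dx\wedge dy=-\int_{I_k}B_k\,dx ,$$
where the last integral is taken over the disc $a_0$. For $0<k<N$ this equals $-\iint_{\Omega_k}\rho\,\sigma_k$, as in (\ref{facet}). The terms $k=0$ and $k=N$ together give the integral of $\rho\,\sigma_-$ over $\Pi\setminus(\Omega_0\cup\Omega_N)$. On $\Omega_k$ we have $L(\eta^*,\theta^*)=\sigma_k$, and on $\Omega_0\cup\Omega_N$ this is $\sigma_-$. Collecting the terms, we obtain equality in (\ref{ineq}).

The left side of (\ref{ineq}) is $J+\iint_{\Pi,\,y>a_0}\rho\,(\sigma_+-\sigma_-)$. Hence $(H^*,\theta^*)$ is a minimizer, and
$$V=Q+\pi\int_{a_0}^\infty\rho M\,da-\iint_{\Pi,\,y>a_0}\rho\,(\sigma_+-\sigma_-)\,dx\,dy .$$
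One function $\rho$ serves for all nearby values of $a_0$, and differentiation gives (\ref{Va}).

Finally, suppose that two minimizers have different $H_y$ on a set of positive measure. Since $L$ is strictly convex for $\eta>0$, their mean has a smaller value of $J$. So $H_y$, and with it $H$, is unique. $\blacksquare$

\section{Solution of the Cauchy problem.}

We now drop the normalization $\sum c_i\lambda_i=0$ and let the $\lambda_i$ vary. We use the following standard facts about symmetric hyperbolic systems \cite{kato,majda}. A regular solution is determined by its data. If it exists on $[0,T]$, then the solution with the same data exists on $[0,T]$ for all nearby values of the parameters $\lambda$, and depends on them smoothly. It can be continued as long as it stays bounded in $C^1$ and $\inf(u_i-u_{i+1})$ stays away from zero.

Define evolutionary derivations $D_1,\dots,D_N$ by
$$D_ku_i=c_k\,\partial_y\log|u_i-u_k|\quad(i\ne k),\qquad\sum_kD_k=\partial_x .$$
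System (\ref{sys}) reads ${\bf u}_t=\sum\lambda_kD_k{\bf u}$, and we have $c_iD_ku_i=c_kD_iu_k$.

\medskip
{\bf Proposition 7.} {\it The derivations $D_k$ commute. For fixed initial data, $\partial{\bf u}/\partial\lambda_k=t\,D_k{\bf u}$.}

\medskip
{\bf Proof.} For distinct $i,j,k$ we have
$$D_kD_ju_i=c_jc_k\,\partial_y\sum_{\rm cyclic}\frac{u_{iy}}{(u_i-u_j)(u_i-u_k)},$$
which is symmetric in $j,k$. The relation $[D_j,D_i]u_i=0$ follows, because $\sum D_k=\partial_x$ commutes with $D_j$. Thus $D_k{\bf u}$ solves the linearization of (\ref{sys}). Therefore $t\,D_k{\bf u}$ and $\partial{\bf u}/\partial\lambda_k$ both solve the linearized system with source $D_k{\bf u}$ and zero initial data, and so they coincide. $\blacksquare$

\medskip
{\bf Proof of Theorem 1.} Existence and uniqueness of the minimizer follow from Proposition 6, applied on the interval $[0,t]$. Put
$$W(x,y,t)=\int_0^x\sum c_ju_j^0(s,y)\,ds+\int_0^t\sum c_j\lambda_ju_j(x,y,s)\,ds .$$
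By (\ref{sys}), $\sum c_ju_{jt}=\sum c_j\lambda_ju_{jx}$, so $W_x=\sum c_ju_j$. Hence in the original coordinates $M=W(x,y,t)-W(\bar x,y,0)$, and (\ref{Va}) becomes
\begin{equation}\label{VW}
\frac{\partial V}{\partial y}(x+\lambda_1t,\dots,x+\lambda_Nt,y)=\pi\sum_jc_j\int_0^{x+\lambda_jt}u_j^0(s,y)\,ds-\pi W(x,y,t).
\end{equation}
This holds for all nearby $\lambda$ as well. Since $t>0$, the derivative $\partial V/\partial y$ is smooth in a full neighbourhood of $(x_1,\dots,x_N,y)$. By Proposition 7 and the relation $c_jD_iu_j=c_iD_ju_i$,
$$\frac{\partial W}{\partial\lambda_i}=\int_0^t\Big(c_iu_i+s\sum_jc_j\lambda_jD_iu_j\Big)ds=c_i\int_0^t(u_i+s\,u_{is})\,ds=t\,c_iu_i .$$
Differentiating (\ref{VW}) in $\lambda_i$ and dividing by $\pi c_it$, we obtain (\ref{main}). $\blacksquare$

\medskip
{\bf Proof of Theorem 2.} Let $(H,\theta)$ and $(\tilde H,\tilde\theta)$ be the minimizers of Proposition 4 for the two solutions at the point $(x_0,a,T)$. We use two observations.

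First, if $\theta=\tilde\theta$ on $K$, then $H=\tilde H$. Indeed, the difference $\tilde J-J$ of the two functionals then has the same value on both pairs. So each pair minimizes both functionals, and uniqueness applies.

Second, by (\ref{facet}), whether a point belongs to $\Omega_k$ is determined by the algebraic number of crossings of the image of $I_k$ with a vertical half-line issuing from that point. This number does not change under deformations of the curve that avoid the point and keep its ends on the same vertical lines. Consequently, in coordinates centred at $(x_0,a)$, a small displacement of $(x_0,a)$ does not change $\theta$ on a compact set disjoint from the liquid region.

By Proposition 4 the set $G$ is open and has bounded complement. Let $G'\subset G$ be the set where $H=\tilde H$. It contains all distant points, by the first observation. It is closed in $G$, because
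$$\iint\varphi\,H_y\,dx\,dy=\int_\HH\varphi\,dx\wedge dh$$
depends continuously on $(x_0,a)$, and similarly for $\tilde H$. At a point of $G'$ the two liquid regions coincide and avoid a neighbourhood of $K$, in which $\theta=\tilde\theta$. By the two observations, $G'$ is open. So $G'$ contains the unbounded component of $G$.

Let $(x_0,a)$ belong to this component. It still does so after a small change of $a$ and $\lambda$. With $\delta_i=\tilde u_i^0-u_i^0$ we get
$$\tilde V-V=\iint_{y>a}\sum c_i\,\delta_i\,(\theta_i^+-\theta_i)\,dx\,dy .$$
By the second observation, $\theta$ on $K$ is locally independent of $a$. Near the points of $K$ on the line $y=a$ we have $H=h_-$. Therefore
$$\frac{\partial(\tilde V-V)}{\partial a}=\pi\sum c_i\int_{\bar x}^{x_i}\delta_i(x,a)\,dx .$$
The point $(\bar x,a)$ lies in the liquid region, so $\delta_i$ vanishes near it. Hence $\partial_{x_i}\partial_a(\tilde V-V)=\pi c_i\delta_i(x_i,a)$, and (\ref{main}) gives $\tilde u_i=u_i$. $\blacksquare$

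\medskip
{\bf Remark 2.} Formula (\ref{main}) also determines the lifespan. Take data that are bounded with all derivatives and satisfy $\inf(u_i^0-u_{i+1}^0)>0$. Suppose that for $0<t\le T$ the right side of (\ref{main}) is defined and bounded in $C^1$, and that the differences of its consecutive components have a positive lower bound. By Theorem 1 and the continuation principle, a regular solution then exists on $[0,T]$ and is given by (\ref{main}).

{\bf Remark 3.} Being an infimum of affine functions, $V$ is concave in ${\bf u}^0$. Moreover,
$$|\tilde V-V|\le\pi\sum c_i\|\tilde u_i^0-u_i^0\|_{L^1(\Pi)} .$$
In particular, for any integrable perturbation of a constant state, $V$ is finite for all $t>0$, even after the classical solution has broken down. By analogy with \cite{ll}, one expects it then to be governed by Whitham equations of higher genus. This is not proved here.

{\bf Remark 4.} The symmetry $(y,{\bf u})\to(-y,-{\bf u})$ reduces the case $\lambda_1>\dots>\lambda_N$, $u_1>\dots>u_N$ to (\ref{ord}). An arbitrary vector $\lambda$ is the sum of an increasing and a decreasing one, and the corresponding flows commute by Proposition 7. Hence for any order of the $\lambda_i$ a regular solution is obtained from its data by finitely many applications of (\ref{main}) with small time steps. We have no single convex problem for these orders, nor for the other families of \cite{os}.

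\end{document}
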